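\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_{\mathbf m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{coh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rel}{\rightsquigarrow}

\begin{document}

\title[Equivariant exceptional collections from the affine line]{Equivariant exceptional collections on toric stacks from the affine line}
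\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borisov and Orlov on strong full exceptional collections in the torus-equivariant derived categories of smooth toric stacks. The K\"unneth formula reduces the theorem to the affine line. The resolution used in this reduction also gives a short proof of the PL invariance of these categories.
\end{abstract}

\maketitle

\section{Introduction}
Torus-equivariant sheaves on a smooth toric variety or Deligne--Mumford stack are governed by a simplicial complex. Let $\kk$ be a field, let $\bT=\Gm^n$ act on $\Aa^n$ by scaling the coordinates, and let $\Sigma$ be a simplicial complex on $[n]=\{1,\ldots,n\}$, that is, a nonempty family of subsets closed under taking subsets. Put
\[
U_\sigma=\{z\in\Aa^n \mid z_i\neq0\text{ for }i\notin\sigma\},\qquad
U_\Sigma=\bigcup_{\sigma\in\Sigma}U_\sigma .
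\]
This paper concerns the category $\bD_\Sigma=\bD^b(\Coh[U_\Sigma/\bT])$, which was described by Borisov and Orlov in \cite{BO}. Our aim is to simplify the proofs of their results.

For $a\in\Zz^n$ let $\supp a=\{i\mid a_i\neq0\}$. Write $a\rel b$ if for every $i$ we have $b_i-a_i\in\{0,1\}$ or $(a_i,b_i)=(-1,1)$. The main result is \cite[Theorem 3.7]{BO}, which contains the case $U_\Sigma=\Aa^n$ of \cite[Theorem 2.18]{BO}.

\smallskip
\noindent
{\bf Theorem \ref{main}.} \emph{The category $\bD_\Sigma$ has a strong full exceptional collection $\{E_a\mid a\in\Zz^n,\ \supp a\in\Sigma\}$, ordered lexicographically, with
\[
\Hom(E_a,E_b)=
\begin{cases}
\kk\,\rho_{a,b}\cong\kk,&\text{if }a\rel b\text{ and }\supp a\cup\supp b\in\Sigma,\\
0,&\text{otherwise.}
\end{cases}
\]
The composition $\Hom(E_a,E_b)\otimes\Hom(E_b,E_c)\to\Hom(E_a,E_c)$ is nonzero exactly when the three spaces are nonzero, and then $\rho_{b,c}\circ\rho_{a,b}=\rho_{a,c}$.}

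\smallskip
We also reprove the other principal result of that paper, \cite[Theorem 4.7]{BO}.

\smallskip
\noindent
{\bf Theorem \ref{PL}.} \emph{Simplicial complexes $\Sigma_1$ and $\Sigma_2$ with PL-homeomorphic polyhedra have equivalent categories $\bD_{\Sigma_1}$ and $\bD_{\Sigma_2}$.}

\smallskip
The only earlier proofs known to us are those of \cite{BO}. There the Ext spaces on $\Aa^n$ are found from Koszul complexes in $n$ variables. Compositions are determined by factoring morphisms into elementary ones, finding the relations among these and correcting signs, and the answer is then reindexed. The passage to $U_\Sigma$ uses a \v{C}ech calculation and the local-to-global spectral sequence.

Two observations replace these steps. In Section \ref{sec2} we write the objects $E_a$ \emph{and the morphisms} $\rho_{a,b}$ as external products. Then only one composition, on the affine line, has to be computed, and no signs occur. In Section \ref{sec3} we resolve the structure sheaf by a complex that has one summand for each torus orbit and is also an external product. At most one orbit contributes to $\Ext^*(E_a,E_b)$, the one indexed by $\supp a\cup\supp b$. So restriction to $U_\Sigma$ preserves this space if the orbit lies in $U_\Sigma$, and gives zero otherwise.

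In Section \ref{sec4} we apply the same resolution to line bundles. One lemma, used twice, shows that stellar subdivisions preserve $\bD_\Sigma$. This avoids the blowup theorem and the comparison of \v{C}ech complexes used in \cite{BO}. As in that paper, Theorem \ref{PL} then follows from the Alexander--Newman theorem of PL topology.

The tools are not new. Forming external products of exceptional collections is standard. Our resolution is the Grothendieck--Cousin complex of the orbit stratification, see \cite{Kempf}; Lunts \cite{Lunts} uses it to study the Serre functor of equivariant toric categories, and related multigraded calculations appear in \cite{EMS}. Lemma \ref{window} is an elementary instance of the window method \cite{Kawamata,HHP,Segal,HL,BFK}, which was applied to equivariant toric wall-crossings in \cite{CIJS}. From \cite{BO} we take the objects $E_a$, the example $n=1$, the choice of line bundles for a stellar subdivision, and the idea of the generation arguments. No result of these papers is assumed below.

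\section{The exceptional collection on \texorpdfstring{$\Aa^n$}{An} as an external product}\label{sec2}

We identify $\bT$-equivariant quasi-coherent sheaves on $\Aa^n$ with $\Zz^n$-graded modules over $S=\kk[z_1,\ldots,z_n]$. Twists are defined by $M(p)_q=M_{p+q}$, and $\Oo(p)$ is the line bundle given by $S(p)$. A \emph{free complex} is a bounded complex of finite direct sums of modules $S(p)$. For a free complex $P$ and a bounded complex $M$, let $\Hom^\bullet(P,M)$ be the complex of $S$-linear maps that preserve the $\Zz^n$-grading. It computes the equivariant spaces $\Ext^s(P,M)=\Hom(P,M[s])$ on $\Aa^n$. Generation always means generation by shifts and cones.

Let $R=\kk[z]$. For complexes $M_1,\ldots,M_n$ of graded $R$-modules, the external product $\boxtimes_iM_i=M_1\otimes_\kk\cdots\otimes_\kk M_n$ is a complex of graded $S$-modules. If the $P_i$ are free complexes and the $M_i$ are bounded, we have the K\"unneth formula
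\begin{equation}\label{kunneth}
\Hom^\bullet(\boxtimes_iP_i,\boxtimes_iM_i)\cong\bigotimes_{i=1}^n\Hom^\bullet(P_i,M_i).
\end{equation}
Term by term, it is the equality $(\boxtimes_iM_i)_p=\bigotimes_i(M_i)_{p_i}$.

\begin{definition}
For $p\in\Zz$ let $L_p=(R/zR)(-p)$ be the one-dimensional module in degree $p$. For $a\in\Zz$ put
\[
e_a=\begin{cases}L_a[a],&a<0,\\ R,&a=0,\\ L_{a-1}[a-1],&a>0.\end{cases}
\]
We make $e_a$ a free complex by replacing $L_p$ with its resolution
\begin{equation}\label{res}
R(-p-1)\xrightarrow{\ z\ }R(-p).
\end{equation}
For $a\in\Zz^n$ put $E_a=e_{a_1}\boxtimes\cdots\boxtimes e_{a_n}$.
\end{definition}

Thus $E_a$ is a shifted twist of the structure sheaf of $\{z_i=0,\ i\in\supp a\}$. It is the object denoted by $E_a$ in \cite{BO}.

\begin{lemma}\label{line}
Let $a,b,c\in\Zz$. The space $\Ext^s(e_a,e_b)$ is one-dimensional if $s=0$ and $a\rel b$, and is zero otherwise. The nonzero spaces have generators $r_{a,b}$ such that $r_{b,c}\circ r_{a,b}=r_{a,c}$ whenever all three are defined.
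\end{lemma}

\begin{proof}
For a graded module $M$ we have $\Ext^*(R,M)=M_0$. By \eqref{res}, $\Ext^*(L_p,M)$ is the cohomology of $z\colon M_p\to M_{p+1}$, placed in degrees $0$ and $1$. Hence, apart from the scalar endomorphisms, the nonzero spaces between the modules $R$ and $L_p$ are
\[
\Hom(R,L_0)=\kk,\qquad \Ext^1(L_{-1},R)=\kk,\qquad \Ext^1(L_p,L_{p+1})=\kk .
\]
After the shifts, these give morphisms $e_a\to e_b$ of degree zero for $(a,b)=(0,1)$, for $(a,b)=(-1,0)$, and for consecutive elements $a<b$ of $\Zz\setminus\{0\}$, respectively. These are exactly the pairs with $a\rel b$ and $a\neq b$.

Let $r_{a,a}$ be the identity, let $r_{a,a+1}$ be the element $1$ of the corresponding space above, and put $r_{-1,1}=r_{0,1}\circ r_{-1,0}$. This composite is nonzero, because the map $\Ext^1(L_{-1},R)\to\Ext^1(L_{-1},L_0)$ induced by $R\to L_0$ is the isomorphism $R_0\to(L_0)_0$. Finally, if $a<b<c$ and $a\rel c$, then $(a,b,c)=(-1,0,1)$. Every other required relation therefore has an identity as a factor.
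\end{proof}

\begin{theorem}\label{affine}
The objects $E_a$, $a\in\Zz^n$, generate $\bD^b(\Coh[\Aa^n/\bT])$. The space $\Ext^s(E_a,E_b)$ is one-dimensional if $s=0$ and $a\rel b$, and is zero otherwise. The nonzero spaces have generators $\rho_{a,b}$ such that $\rho_{b,c}\circ\rho_{a,b}=\rho_{a,c}$ whenever all three are defined.
\end{theorem}

\begin{proof}
Lemma \ref{line} and \eqref{kunneth} give the Ext spaces, with generators $\rho_{a,b}=\boxtimes_i\,r_{a_i,b_i}$. The $r_{a_i,b_i}$ are homotopy classes of chain maps of degree zero, so their external products compose factor by factor, without signs.

By \eqref{res}, the $e_a$ generate all twists of $R=e_0$. The external product commutes with shifts and cones in each variable. Changing one factor at a time, we see that the $E_a$ generate all $S(p)$. By Hilbert's syzygy theorem they generate every finitely generated graded module.
\end{proof}

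\section{Restriction to invariant open subsets of \texorpdfstring{$\Aa^n$}{An}}\label{sec3}

We denote a free complex and its restriction to $U_\Sigma$ by the same letter, and write $\Ext^*_\Sigma$ for Ext spaces in $\bD_\Sigma$. Since $\bT$ is linearly reductive, for free complexes $P$ and $Q$ the space $\Ext^*_\Sigma(P,Q)$ is the $\bT$-invariant part of the hypercohomology of $P^\vee\otimes_SQ$ on $U_\Sigma$.

\begin{lemma}\label{gen}
The category $\bD_\Sigma$ is generated by the line bundles $\Oo(p)$, and also by the objects $E_a$ with $\supp a\in\Sigma$.
\end{lemma}

\begin{proof}
An equivariant coherent sheaf $F$ on $U_\Sigma$ is the restriction of the sheaf given by a large enough finitely generated graded submodule of $\Gamma(U_\Sigma,F)$. So generators on $\Aa^n$ restrict to generators on $U_\Sigma$. If $\supp a\notin\Sigma$, then the support of $E_a$ does not meet $U_\Sigma$, and $E_a$ restricts to zero.
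\end{proof}

Let $K=\kk[z,z^{-1}]$. The complex $K\to K/R$, placed in degrees $0$ and $1$, is a resolution of $R$. Its $n$-th external power $C$ is therefore a resolution of $S$. The term of $C$ in degree $s$ is the direct sum, over $\tau\subseteq[n]$ with $|\tau|=s$, of the modules
\[
C^\tau=\boxtimes_i\,C^\tau_i,\qquad
C^\tau_i=\begin{cases}K/R,&i\in\tau,\\ K,&i\notin\tau.\end{cases}
\]
The summands with $\tau\notin\Sigma$ form a subcomplex. The quotient $C_\Sigma$ consists of the summands with $\tau\in\Sigma$.

\begin{proposition}\label{cousin}
For free complexes $P$ and $Q$, the complex $\Hom^\bullet(P,Q\otimes_SC_\Sigma)$ computes $\Ext^*_\Sigma(P,Q)$. For a subcomplex $\Sigma'\subseteq\Sigma$, restriction to $U_{\Sigma'}$ is induced by the projection $C_\Sigma\to C_{\Sigma'}$.
\end{proposition}

\begin{proof}
On $C^\tau$ the variables $z_i$ with $i\in\tau$ act locally nilpotently, and the other variables act invertibly. If $\tau\notin\Sigma$, then every $\sigma\in\Sigma$ omits some $i\in\tau$, so the sheaf of $C^\tau$ vanishes on $U_\Sigma$. If $\tau\in\Sigma$, this sheaf is a direct image from the principal affine open set $U_\tau\subseteq U_\Sigma$. Its sections over $U_\Sigma$ are then $C^\tau$, and it has no higher cohomology there.

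Thus $P^\vee\otimes_SQ\otimes_SC$ is a bounded resolution of $P^\vee\otimes_SQ$ by sheaves without higher cohomology on $U_\Sigma$. Its complex of sections over $U_\Sigma$ is $P^\vee\otimes_SQ\otimes_SC_\Sigma$, and restriction of sections is the stated projection. It remains to take $\bT$-invariants.
\end{proof}

\begin{theorem}\label{main}
The category $\bD_\Sigma$ has a strong full exceptional collection $\{E_a\mid a\in\Zz^n,\ \supp a\in\Sigma\}$, ordered lexicographically, with
\[
\Hom(E_a,E_b)=
\begin{cases}
\kk\,\rho_{a,b}\cong\kk,&\text{if }a\rel b\text{ and }\supp a\cup\supp b\in\Sigma,\\
0,&\text{otherwise.}
\end{cases}
\]
The composition $\Hom(E_a,E_b)\otimes\Hom(E_b,E_c)\to\Hom(E_a,E_c)$ is nonzero exactly when the three spaces are nonzero, and then $\rho_{b,c}\circ\rho_{a,b}=\rho_{a,c}$.
\end{theorem}

\begin{proof}
Put $I=\supp a\cup\supp b$. We claim that the complex
\[
X^\tau=\Hom^\bullet(E_a,E_b\otimes_SC^\tau)\cong\bigotimes_{i=1}^n\Hom^\bullet(e_{a_i},e_{b_i}\otimes_RC^\tau_i)
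\]
is acyclic for $\tau\neq I$. If $i\in\tau\setminus I$, the $i$-th factor is $(K/R)_0=0$. If $i\in I\setminus\tau$, it is the complex of graded $K$-linear maps from $e_{a_i}\otimes_RK$ to $e_{b_i}\otimes_RK$. One of these two complexes is contractible, because the map \eqref{res} becomes invertible over $K$. This proves the claim.

Now consider the surjection
\[
\Hom^\bullet(E_a,E_b\otimes_SC)\longrightarrow\Hom^\bullet(E_a,E_b\otimes_SC_\Sigma),
\]
which computes restriction from $\Aa^n$ to $U_\Sigma$ by Proposition \ref{cousin}. Filtering by $|\tau|$ shows that its target is an iterated extension of shifts of the $X^\tau$ with $\tau\in\Sigma$, and that its kernel is an iterated extension of shifts of those with $\tau\notin\Sigma$. If $I\notin\Sigma$, the target is acyclic, so $\Ext^*_\Sigma(E_a,E_b)=0$. If $I\in\Sigma$, the kernel is acyclic, so restriction is an isomorphism on $\Ext^*(E_a,E_b)$.

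Restriction respects composition, so Theorem \ref{affine} gives the Hom spaces, their composition law, and the vanishing of $\Ext^s_\Sigma$ for $s\neq0$. Since $a\rel b$ implies that $a\leq b$ lexicographically, the collection is strong exceptional. It is full by Lemma \ref{gen}.
\end{proof}

\section{Applications to toric stacks and stellar subdivisions}\label{sec4}

A smooth toric variety, or a smooth toric Deligne--Mumford stack with trivial generic stabilizer, has the form $\Pp=[U_\Sigma/G]$ for a subgroup $G\subseteq\bT$, and its torus is $\bT/G$; see \cite{BCS}. Hence $[\Pp/(\bT/G)]=[U_\Sigma/\bT]$, and Theorem \ref{main} describes the equivariant derived category of $\Pp$.

We now compare different complexes. For a simplicial complex $\Delta$ on $[m]$ and a nonempty set $A\subseteq[m]$, let $\Delta_A$ be the subcomplex of faces that do not contain $A$.

\begin{lemma}\label{window}
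Let $A,B\subseteq[m]$ be disjoint and nonempty, and suppose that $\tau\cup B\in\Delta$ whenever $A\subseteq\tau\in\Delta$. For $p\in\Zz^m$ put
\[
\ell(p)=\frac1{|A|}\sum_{i\in A}p_i-\frac1{|B|}\sum_{j\in B}p_j .
\]
Let $J$ be a half-open interval of length $1$, and let $\Ww\subseteq\bD_\Delta$ be the full subcategory generated by the $\Oo(p)$ with $\ell(p)\in J$. Then restriction $\Ww\to\bD_{\Delta_A}$ is an equivalence.
\end{lemma}

\begin{proof}
For full faithfulness it is enough to show that restriction is bijective on $\Ext^*_\Delta(\Oo(p),\Oo(q))$ when $\ell(p),\ell(q)\in J$. Put $d=q-p$, so that $\ell(d)>-1$. By Proposition \ref{cousin} we need the acyclicity of
\[
N=\ker(C_\Delta\to C_{\Delta_A})_d ,
\]
whose summands are the spaces $(C^\tau)_d$ with $A\subseteq\tau\in\Delta$. If $d_i\geq0$ for some $i\in A$, then $(K/R)_{d_i}=0$ and $N=0$. Otherwise the mean of $d$ over $A$ is at most $-1$, and $\ell(d)>-1$ forces $d_j<0$ for some $j\in B$. By hypothesis, the faces containing $A$ fall into pairs $\tau$, $\tau\cup\{j\}$ with $j\notin\tau$. For each pair, the component $(C^\tau)_d\to(C^{\tau\cup\{j\}})_d$ of the differential is bijective, because $K_{d_j}\to(K/R)_{d_j}$ is. So $N$ is a shifted cone of an isomorphism, and is acyclic.

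The essential image is now a triangulated subcategory, and by Lemma \ref{gen} it suffices to show that it contains every $\Oo(p)$. The $z_i$ with $i\in A$ have no common zero on $U_{\Delta_A}$, so every twist of their Koszul complex is exact there. The two end terms are single line bundles whose values of $\ell$ differ by $1$. The other terms are sums of line bundles with values strictly in between. Hence $\Oo(p)$ is generated by line bundles with values in $[\ell(p)-1,\ell(p))$, and also by line bundles with values in $(\ell(p),\ell(p)+1]$. As $\ell$ takes values in $\frac{1}{|A||B|}\Zz$, induction upwards and downwards from $J$ reaches every $\Oo(p)$.
\end{proof}

Let $\Sigma$ be a simplicial complex on $[n]$, let $\sigma$ be a nonempty face, and put $v=n+1$. Attaching a cone with vertex $v$ to the closed star of $\sigma$ gives the complex
\begin{equation}\label{cone}
\Delta=\Sigma\cup\big\{\tau\cup\{v\}\ \big|\ \tau\subseteq[n],\ \tau\cup\sigma\in\Sigma\big\}
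\end{equation}
on $[n+1]$. The \emph{stellar subdivision} of $\Sigma$ at $\sigma$ is $\widetilde\Sigma=\Delta_\sigma$.

\begin{theorem}\label{stellar}
The categories $\bD_\Sigma$ and $\bD_{\widetilde\Sigma}$ are equivalent.
\end{theorem}

\begin{proof}
By \eqref{cone}, we may add $v$ to any face of $\Delta$ that contains $\sigma$, and we may add $\sigma$ to any face that contains $v$. So Lemma \ref{window} applies with
\[
(A,B,J)=\big(\sigma,\{v\},[0,1)\big)\quad\text{and with}\quad(A,B,J)=\big(\{v\},\sigma,(-1,0]\big).
\]
Exchanging $A$ and $B$ changes the sign of $\ell$, so both choices give the same $\Ww$. Therefore $\bD_{\widetilde\Sigma}\simeq\Ww\simeq\bD_{\Delta_{\{v\}}}$. Finally $U_{\Delta_{\{v\}}}=U_\Sigma\times\Gm$, and its quotient by $\bT\times\Gm$ is $[U_\Sigma/\bT]$.
\end{proof}

\begin{theorem}\label{PL}
Simplicial complexes $\Sigma_1$ and $\Sigma_2$ with PL-homeomorphic polyhedra have equivalent categories $\bD_{\Sigma_1}$ and $\bD_{\Sigma_2}$.
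\end{theorem}

\begin{proof}
As we have just seen, an index that belongs to no face does not affect the quotient stack. So $\bD_\Sigma$ depends only on the isomorphism class of $\Sigma$. The Alexander--Newman theorem \cite[Theorem 4.5]{Lickorish} states that two finite simplicial complexes are PL-homeomorphic if and only if they are related by a finite sequence of stellar subdivisions, their inverses, and simplicial isomorphisms. Apply Theorem \ref{stellar} along such a sequence.
\end{proof}

\begin{remark}
The equivalence of Theorem \ref{stellar} is the functor of \cite[Theorem 4.6]{BO}. Indeed, let $\pi\colon[U_\Delta/\Gm^{n+1}]\to[U_\Sigma/\Gm^n]$ multiply each $z_i$, $i\in\sigma$, by $z_v$ and then forget $z_v$. Let $\zeta$ be the endomorphism of $[U_\Delta/\Gm^{n+1}]$ that raises $z_v$ to the power $|\sigma|$. Both maps are given by the same formulas on the tori. The derived functor $\zeta_*\pi^*\colon\bD_\Sigma\to\bD_\Delta$ sends $\Oo(p)$ to
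\[
\Oo\Big(p,\ \Big\lfloor\frac1{|\sigma|}\sum_{i\in\sigma}p_i\Big\rfloor\Big),
\]
so it takes values in $\Ww$. The slice $z_v=1$ identifies the open substack $z_v\neq0$ with $[U_\Sigma/\bT]$, and there $\pi$ and $\zeta$ are the identity. Thus $\zeta_*\pi^*$ is inverse to the equivalence $\Ww\to\bD_\Sigma$. Following it by restriction to $U_{\widetilde\Sigma}$ gives the functor of Borisov and Orlov.
\end{remark}

\end{document}
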